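\documentclass[pra,aps,twocolumn,floatfix,amsmath,amssymb]{revtex4-1}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ci}{Ci}
\begin{document}
\title{Exact noise spectrum of expanding two-dimensional quasi-condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate exactly the power spectrum of the density fluctuations of a two-dimensional quasi-condensate in time-of-flight, within the model of Gaussian phase fluctuations that is used to analyze experiments. The result is a single positive integral, valid for every momentum, expansion time and short distance cutoff, and to all orders in the scaling exponent $\tau$. The known first-order formula turns out to be a strict lower bound. Its zeros are filled in, and the visibility of the interference fringes decays with the exponent $3\tau/4$. For long expansion times we obtain the universal scaling function in closed form. We prove that the ratio of the spectra at two expansion times and one momentum increases strictly with $\tau$, so that it determines the exponent without knowledge of the cutoff or of the imaging response. In this model the ratio jumps from $0.46$ to $1$ at the Berezinskii-Kosterlitz-Thouless transition.
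\end{abstract}

\maketitle

\section{Introduction}
The superfluid phase of a two-dimensional (2D) Bose gas is characterized by an exponent rather than by an order parameter. The single-particle correlation function falls off as $r^{-\tau/4}$, where $\tau$ grows with temperature and equals $1$ at the Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{berezinskii,kosterlitz,nelson}. At higher temperatures the correlations are short-ranged. In ultracold gases this change has been seen in the interference of two independent layers \cite{hadzibabic,sunami2022}.

Noise correlations \cite{altman} give access to the coherence of a single layer, because a short free expansion converts phase fluctuations into density ripples \cite{dettmer,manz}. Imambekov {\it et al.} \cite{imambekov} expressed the spectrum of these ripples through the in-situ four-point function. They showed that in 2D it becomes self-similar, with a scaling function defined by a two-dimensional oscillatory integral. Singh and Mathey \cite{singh} included a short distance cutoff, evaluated the integral to first order in $\tau$, and proposed the result as a fitting function. The ripples were measured in Refs.~\cite{choi,seo}, and the roles of interactions and of imaging were discussed in Refs.~\cite{mazets,langen}. More recently, Sunami {\it et al.} \cite{sunami2025} extracted the exponent across the transition by fitting numerical integrations of the model of Ref.~\cite{singh}. To our knowledge, the integral has not been evaluated to all orders in $\tau$, with or without a cutoff.

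In this paper we carry out this evaluation. The higher orders are not a small correction. They fill in the zeros of the first-order spectrum, and they change the exponents of both the fringe amplitude and the peak shifts. They also make the depth of the first minimum a direct measure of $\tau$. Our method is to write the integrand as the product of an analytic function and its conjugate. This idea is taken from conformal field theory and string theory \cite{dotsenko,klt}. The observation added here is that the factorization survives at finite cutoff, because the cutoff can be absorbed into the transverse coordinate.

We proceed as follows. In Sec.~\ref{sec:model} we state the model. In Sec.~\ref{sec:exact} we give the exact spectrum and split it into a background and fringes. In Sec.~\ref{sec:scaling} we obtain the scaling function and the spectral peak locations. In Sec.~\ref{sec:detect} we show how $\tau$ and the phase of the gas follow from a ratio of two spectra. We conclude in Sec.~\ref{sec:concl}. The derivations are given in Appendices A--E.

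\section{Correlations in time-of-flight}\label{sec:model}
We consider a homogeneous gas of atoms of mass $m$ and density $n_0$, which expands ballistically for a time $t$. The power spectrum is
\begin{equation}
S(q,t)=\int d^2{\bf r}\,\cos({\bf q\cdot r})\,[g_2({\bf r},t)-1],
\end{equation}
where $g_2$ is the normal-ordered density correlation function, so that shot noise is excluded. In Ref.~\cite{singh} this quantity is denoted by $\langle|\rho({\bf q})|^2\rangle/n_0^2$. We introduce the displacement ${\bf s}$ and the Talbot phase $y$,
\begin{equation}
{\bf s}=\frac{\hbar{\bf q}t}{m},\qquad y=qs=\frac{\hbar q^2t}{m}.
\end{equation}
For $q\neq0$, the spectrum $S$ is the Fourier transform of the in-situ correlator $\langle\hat\psi^\dagger({\bf s})\hat\psi^\dagger({\bf r})\hat\psi({\bf r+s})\hat\psi({\bf 0})\rangle/n_0^2$ \cite{imambekov}.

\subsection*{2D Bose gases}
As in Refs.~\cite{imambekov,singh,sunami2025}, we neglect in-situ density fluctuations and take the phase to be Gaussian. With $\F(r)$ denoting the normalized single-particle correlation function, the spectrum is
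\begin{align}\label{model}
S(q,t)&=\F(s)^2\int d^2{\bf r}\,\cos({\bf q\cdot r})\nonumber\\
&\quad\times\left[\frac{\F(r)^2}{\F(|{\bf r-s}|)\,\F(|{\bf r+s}|)}-1\right].
\end{align}
The integral is not absolutely convergent. It is understood as a Fourier transform of distributions, which is a continuous function for $q\ne0$. The subtracted constant affects only $q=0$.

Below and above the transition, respectively, we use the forms of Ref.~\cite{singh},
\begin{align}
\F_a(r)&=\left(\frac{a^2}{a^2+r^2}\right)^{\alpha},\qquad \alpha\equiv\frac{\tau}{8},\label{Fa}\\
\F_e(r)&=\left(\frac{c_0^2}{c_0^2+4\sinh^2(r/r_0)}\right)^{1/2}.\label{Fe}
\end{align}
Here $a$ is the short distance cutoff, $r_0$ is the correlation length, and $c_0>0$ is a constant. The physical range is $0<\tau\le1$. Unless stated otherwise, our formulas hold for $0<\alpha<1/2$.

The first-order result of Ref.~\cite{singh} reads
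\begin{equation}\label{first}
S_1(q,t)=\frac{\pi a\tau K_1(qa)}{q}\,\F_a(s)^2\,(1-\cos y),
\end{equation}
where $K_\mu$ is the modified Bessel function of the second kind.

\section{Correlations in momentum space}\label{sec:exact}
For the quasi-condensed phase, Eq.~(\ref{model}) is given exactly by (see Appendix A)
\begin{align}\label{exact}
S(q,t)&=4\pi a s\,\F_a(s)^2\Big[W(y)K_1(qa)\nonumber\\
&+\int_0^\infty\!dx\,W(x)W(x+y)K_1\Big(qa+\frac{2a}{s}x\Big)\Big],
\end{align}
where
\begin{align}\label{W}
W(x)&=\sum_{n=1}^\infty\binom{\alpha}{n}\frac{x^{2n-1}}{(2n-1)!}\nonumber\\
&=\alpha x\,{}_1F_2\Big(1-\alpha;\frac32,2;-\frac{x^2}{4}\Big).
\end{align}
This is our main result. The integrand is positive and decays exponentially. A Hankel transform of Eq.~(\ref{exact}) gives $g_2({\bf r},t)$. The bilayer spectrum of Ref.~\cite{sunami2025} is covered as well, since it differs from Eq.~(\ref{model}) only by a factor that depends on $s$.

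The relation to Eq.~(\ref{first}) follows from the expansion
\begin{equation}\label{conv}
W=\sum_{n=1}^\infty\frac{\alpha^n}{n!}\,w^{*n},\qquad w(x)=\frac{2(1-\cos x)}{x},
\end{equation}
where $w^{*n}$ is the $n$-fold convolution on the positive half-line. Inserting the $n=1$ term into the first line of Eq.~(\ref{exact}) reproduces $S_1$. Since $w\ge0$, the expansion of $S/\F_a(s)^2$ in powers of $\tau$ converges, and all its coefficients beyond the first are positive. Every truncation is therefore a lower bound, and in particular
\begin{equation}
S(q,t)>S_1(q,t)\ge0
\end{equation}
for all $q,t,a,\tau>0$. The zeros of $S_1$ at $y=2\pi n$ are an artifact of the first order.

\subsection*{Background and fringes}
The spectrum separates exactly into a smooth and an oscillating part (see Appendix B),
\begin{equation}\label{split}
S=S_b\,(1+\delta_0)-S_f\re\big[e^{iy}(1+\delta_1)\big],
\end{equation}
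with
\begin{align}
S_b&=\frac{2\pi}{\Gamma(2\alpha)}\,\F_a(s)^2s^{4\alpha}\Big(\frac{2a}{q}\Big)^{1-2\alpha}K_{1-2\alpha}(qa),\label{Sb}\\
S_f&=4^{1+\alpha}\sin(\pi\alpha)\,\Gamma(1+\alpha)\,\F_a(s)^2s^{-2\alpha}\nonumber\\
&\quad\times\Big(\frac{2a}{q}\Big)^{1+\alpha}K_{1+\alpha}(qa).\label{Sf}
\end{align}
The corrections satisfy
\begin{equation}\label{bounds}
0\le\delta_0\le\frac{\tau}{2}\Big(\frac as+\frac3y\Big)^2,\qquad
|\delta_1|\le\frac{3\tau}{8}\Big(\frac as+\frac4y\Big).
\end{equation}
Thus $S_b-S_f\cos y$ is a closed-form fitting function with explicit error bounds. It reduces to Eq.~(\ref{first}) at first order in $\tau$. Unlike Eq.~(\ref{first}), it becomes exact at long times for every $\tau$.

The two parts evolve differently. At fixed $q$ and $t\to\infty$, the background tends to the Fourier transform of $\F_a(r)^2$, which is the expected Hanbury Brown--Twiss term. The fringe amplitude decays as
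\begin{equation}
S_f\propto t^{-3\tau/4}.
\end{equation}
In contrast, Eq.~(\ref{first}) predicts that both parts vanish as $t^{-\tau/2}$, so that its relative error tends to $100\%$ at long times, however small $\tau$ is.

\section{Correlations in the scaling limit}\label{sec:scaling}
We now take $s\gg a$ at fixed $y$. The spectrum assumes the self-similar form found in Ref.~\cite{imambekov},
\begin{equation}\label{scaling}
S(q,t)=\Big(\frac as\Big)^{\tau/2}s^2\Big\{\Phi(y)+O\big[(a/s)^{2-\tau/2}\big]\Big\}.
\end{equation}
The scaling function is a difference of two squares (see Appendix C),
\begin{equation}\label{squares}
\Phi(y)=\sin(2\pi\alpha)N(k)^2-2\sin(\pi\alpha)\re\big[e^{iy}M(k)^2\big],
\end{equation}
where $k\equiv y/2$ and
\begin{align}
N(k)&=\int_0^\infty\!d\sigma\,e^{-k\sigma}G_0(\sigma),& G_0&=\Big(1+\frac1{\sigma^2}\Big)^{\alpha},\nonumber\\
M(k)&=\int_0^\infty\!d\sigma\,e^{-k\sigma}G_1(\sigma),& G_1&=\Big(\frac{\sigma(2+i\sigma)}{(1+i\sigma)^2}\Big)^{\alpha}.\label{NM}
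\end{align}
All powers are principal values. The integrals can be carried out, which gives
\begin{equation}\label{closed}
\Phi(y)=\sin(2\pi\alpha)\big[A(k)^2-B(k)^2\big]+2\pi W(k)D(k).
\end{equation}
Here $B=\pi W/[2\sin(\pi\alpha)]$, and
\begin{align}
A(k)&=A_0\,{}_1F_2\Big(\frac12-\alpha;\frac12,\frac32;-\frac{k^2}4\Big),\label{A}\\
D(k)&=\frac1k+\sum_{n=1}^\infty\binom{\alpha}{n}\frac{k^{2n-1}}{(2n-1)!}\,(\ln k+d_n),\label{D}
\end{align}
with $A_0=\Gamma(\frac12-\alpha)\Gamma(1+\alpha)/\sqrt\pi$ and
\begin{equation}
d_n=\tfrac12\big[\psi(n-\alpha)-\psi(n+1)\big]-\psi(2n),
\end{equation}
where $\psi$ is the digamma function. The series converge for all $k>0$.

The function $\Phi$ does not depend on the form of the cutoff. The same limit is obtained for any continuous, positive correlation function
\begin{equation}\label{general}
\F(r)=(a/r)^{2\alpha}e^{-\xi(r)}
\end{equation}
for which $r^n\xi^{(n)}(r)\to0$ as $r\to\infty$, for $n=0,\dots,3$.

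We discuss two limits. For small $y$ we find
\begin{equation}
\Phi(0^+)=2\pi\alpha+A_0^2\sin(2\pi\alpha).
\end{equation}
The small-momentum law $S\simeq\pi\tau s^2/2$ of Ref.~\cite{singh} is exact as $q\to0$ at fixed $t$, where $s\ll a$. In the window $a\ll s\ll1/q$, however, its coefficient $\pi\tau/2$ is replaced by $\Phi(0^+)(a/s)^{\tau/2}$.

For large $y$ we consider the visibility, i.e., the ratio of the fringe amplitude to the background in Eq.~(\ref{squares}),
\begin{equation}\label{vis}
V(y)=\frac{|M(k)|^2}{\cos(\pi\alpha)N(k)^2}\simeq V_\infty\,y^{-3\tau/4},
\end{equation}
where
\begin{equation}
V_\infty=\frac{2^{8\alpha}\,\Gamma(1+\alpha)^2}{\cos(\pi\alpha)\,\Gamma(1-2\alpha)^2}.
\end{equation}
The first-order formula has unit visibility for every fringe.

At the transition, $\tau=1$, we have $V_\infty\approx1.28$, and summing the series in Eq.~(\ref{closed}) gives
\begin{equation}\label{values}
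\Phi(\pi)\approx0.842,\qquad\Phi(2\pi)\approx0.137.
\end{equation}
The corresponding first-order values are $2/\pi\approx0.637$ and $0$.

\subsection*{Spectral peak locations}
In mean-field theory the $n$th peak lies at $q_{n0}=\sqrt{(2n-1)\pi m/(\hbar t)}$. The weakening of the fringes relative to the sloping background enhances the shift $\Delta q_n$ from this value. In the scaling limit, for $0<\tau\le1$ and $n\to\infty$, we obtain (see Appendix C)
\begin{equation}\label{shift}
\frac{\Delta q_n}{q_{n0}}\simeq-\frac{4-\tau}{8V_\infty}\,\big[(2n-1)\pi\big]^{-2+3\tau/4}.
\end{equation}
This replaces the $n^{-2}$ law that follows from Eq.~(\ref{first}) \cite{singh}.

\section{Detecting the scaling exponent}\label{sec:detect}
The amplitude of the spectrum depends on $a$ and on the imaging system. Both drop out if we compare the first maximum with the first minimum at the same wavevector, by doubling the expansion time. We define
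\begin{equation}\label{Rdef}
R=\lim_{t\to\infty}\frac{S(q_1,2t)}{S(q_1,t)},\qquad q_1=\sqrt{\frac{\pi m}{\hbar t}}.
\end{equation}
Any factor that depends only on $q$ cancels in this ratio. This includes the density calibration and a modulation transfer function that is the same for both images. From Eq.~(\ref{scaling}) we have
\begin{equation}\label{R}
R(\tau)=2^{2-\tau/2}\,\frac{\Phi(2\pi)}{\Phi(\pi)}.
\end{equation}

In Appendix D we prove that $R(\tau)$ is strictly increasing on $0<\tau\le1$. A measurement of $R$ therefore determines $\tau$ uniquely. For small $\tau$,
\begin{align}\label{Rsmall}
R&=\frac\tau8\Big[3\gamma+\ln\frac{\pi^3}{2}+4\Ci(\pi)+\Ci(2\pi)\Big]+O(\tau^2)\nonumber\\
&\approx0.593\,\tau,
\end{align}
where $\gamma$ is Euler's constant and $\Ci$ is the cosine integral. At the transition, Eq.~(\ref{values}) gives
\begin{equation}
R(1)\approx0.46.
\end{equation}
The first-order formula gives $R=0$ for all $\tau$, so the signal comes entirely from the higher orders.

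The limit in Eq.~(\ref{Rdef}) requires $s=\sqrt{\pi\hbar t/m}\gg a$. In Ref.~\cite{sunami2025}, $s\approx4\,\mu$m at the longest expansion time, and the fitted cutoff, which includes the imaging resolution, is about $3\,\mu$m. For such parameters Eq.~(\ref{exact}) should be used instead.

\subsection*{Power spectrum above the BKT transition}
For the correlation function in Eq.~(\ref{Fe}), the dependence on $y$ disappears at long times. At any fixed $y>0$ we have (see Appendix E)
\begin{equation}\label{thermal}
\lim_{t\to\infty}S(q,t)=\int d^2{\bf r}\,\F_e(r)^2 .
\end{equation}
Hence $R=1$ for all $r_0$ and $c_0$. As the temperature increases, $R$ rises monotonically from $0$ to $0.46$ and then jumps to $1$. This turns the qualitative distinction between the two phases given in Ref.~\cite{singh} into a criterion without fit parameters. At finite $t$ the jump is rounded, because Eq.~(\ref{thermal}) requires $s\gg r_0$.

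\section{Conclusions}\label{sec:concl}
In conclusion, we have solved the phase-fluctuation model for the time-of-flight noise spectrum of a 2D quasi-condensate. Equation~(\ref{exact}) holds to all orders in $\tau$ at any cutoff, Eq.~(\ref{split}) provides a fitting function with bounded error, and Eq.~(\ref{closed}) is the universal scaling function. The ratio $R$ determines $\tau$ and distinguishes the two phases.

These results are exact consequences of Eq.~(\ref{model}), which is itself a model of the gas. Vortices enter only through the value of $\tau$ and the form of $\F_e$. Near the transition, the application to a real gas therefore assumes that the long-distance phase fluctuations are Gaussian with the renormalized exponent, a limit that is approached slowly at $\tau=1$. Interactions during the expansion \cite{mazets} and finite-size effects are not included. Shot noise and in-situ density fluctuations also raise the minima, and have to be subtracted before $R$ is formed, for example as proposed in Ref.~\cite{singh}.

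\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
Here we derive Eqs.~(\ref{exact}) and (\ref{conv}). We measure lengths in units of $s$ and write ${\bf r}=(x,v)$, with the $x$-axis along ${\bf q}$. We define
\begin{equation}
\epsilon=a/s,\qquad\rho=\sqrt{v^2+\epsilon^2},\qquad z=x+i\rho .
\end{equation}
In these units $a^2+r^2=|z|^2$ and $a^2+|{\bf r}\pm{\bf s}|^2=|z\pm1|^2$. The fraction in Eq.~(\ref{model}) is therefore $|f(z)|^2=f(z)f(\bar z)$, where
\begin{equation}
f(z)=(1-z^{-2})^\alpha
\end{equation}
is analytic outside the segment $[-1,1]$. Thus $S=\F_a(s)^2s^2\Phi_\epsilon(y)$, with
\begin{equation}\label{Phieps}
\Phi_\epsilon=\int\!dv\!\int\!dx\,e^{iyx}\big[f(x+i\rho)f(x-i\rho)-1\big].
\end{equation}
The bracket is $O(r^{-2})$ and square integrable. The $x$-integral converges absolutely, and we find below that it decays exponentially in $v$. By Plancherel's theorem, the iterated integral is then the required Fourier transform.

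We first collect the properties of $W$. Expanding the sine and using the Beta integral shows that
\begin{align}\label{Wint}
W(x)&=\frac{2\sin(\pi\alpha)}{\pi}B(x),\nonumber\\
B(x)&=\int_0^1du\,(u^{-2}-1)^\alpha\sin(xu).
\end{align}
The weight is positive and decreasing, so successive half-periods of the sine contribute with alternating sign and decreasing magnitude. Bounding the first half-period, and separately using $\sin(xu)\le xu$, we get
\begin{equation}\label{Wbound}
0<W(x)\le\min\big(\alpha x,\;c\,x^{2\alpha-1}\big).
\end{equation}
Here and below, $c$ denotes a positive constant that may change from one occurrence to the next.

Termwise integration of Eq.~(\ref{W}) gives
\begin{equation}\label{laplace}
\int_0^\infty d\kappa\,e^{-p\kappa}W(\kappa)=(1+p^{-2})^\alpha-1
\end{equation}
for $p>1$. Since $W$ is bounded, this extends to $\re p>0$. The Laplace transform of $w$ is $\ln(1+p^{-2})$. Exponentiating this relation, and using $w\ge0$ to exchange sum and integral, we obtain Eq.~(\ref{conv}) from the uniqueness of the Laplace transform.

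We now set $p=-iz$ in Eq.~(\ref{laplace}). This gives $f(x+i\rho)=1+h(x)$, with
\begin{equation}
h(x)=\int_0^\infty d\kappa\,W(\kappa)\,e^{-\kappa\rho}e^{i\kappa x}.
\end{equation}
The bracket in Eq.~(\ref{Phieps}) is $h+\bar h+|h|^2$. The function $h$ contains only positive wavenumbers, so for $y>0$ the $x$-integral equals
\begin{equation}
2\pi\Big[W(y)e^{-y\rho}+\int_0^\infty\!d\kappa\,W(\kappa)W(\kappa+y)e^{-(2\kappa+y)\rho}\Big].
\end{equation}
All terms are positive. We integrate over $v$ with $\int dv\,e^{-b\rho}=2\epsilon K_1(b\epsilon)$ and obtain
\begin{align}\label{Phiexact}
\Phi_\epsilon&=4\pi\epsilon\Big[W(y)K_1(\epsilon y)\nonumber\\
&\quad+\int_0^\infty\!d\kappa\,W(\kappa)W(\kappa+y)K_1\big(\epsilon(2\kappa+y)\big)\Big].
\end{align}
Since $\epsilon y=qa$, this is Eq.~(\ref{exact}).

For $q\to0$ at fixed $t$, the first term of Eq.~(\ref{exact}) behaves as $4\pi\alpha s^2$. The second term is $O(s^4)$ because $W(x)\le\alpha x$. This confirms the small-momentum law quoted in Sec.~\ref{sec:scaling}.

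\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
Here we derive Eqs.~(\ref{split})--(\ref{bounds}). We move the $x$-contour in Eq.~(\ref{Phieps}) into the upper half-plane, where $f(x+i\rho)$ is analytic. The other factor is $f(\zeta)$ with $\zeta=x-i\rho$. We continue it upward from $\im\zeta<0$, with cuts along $\zeta=b+i\sigma$, where $b=0,\pm1$ and $\sigma>0$.

For $0<u<1$ we have $f(u\pm i0)=e^{\pm i\pi\alpha}|f|$, and $f$ is even. In the region $\im\zeta>0$ the continued function is therefore
\begin{equation}
\begin{cases}
f(\zeta), & |\re\zeta|>1,\\
e^{-2\pi i\alpha}f(\zeta), & 0<\re\zeta<1,\\
e^{2\pi i\alpha}f(\zeta), & -1<\re\zeta<0.
\end{cases}
\end{equation}
The bracket in Eq.~(\ref{Phieps}) vanishes at infinity for $|\re\zeta|>1$, and it stays bounded at large $\im\zeta$ between the cuts. The arcs at infinity thus do not contribute. The singularity $|\zeta|^{-2\alpha}$ at the origin is integrable.

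Each cut contributes
\begin{equation}
\beta_b\,e^{iyb}\int_0^\infty d\sigma\,f(b+i\sigma)f(b+i\sigma+2i\rho)\,e^{-y(\sigma+\rho)},
\end{equation}
where $\beta_b$ is $i$ times the phase factor on its right minus that on its left,
\begin{equation}
\beta_0=2\sin(2\pi\alpha),\qquad\beta_{\pm1}=-2\sin(\pi\alpha)e^{\mp i\pi\alpha}.
\end{equation}
We have $f(i\sigma)=G_0(\sigma)$ and $f(1+i\sigma)=e^{i\pi\alpha/2}G_1(\sigma)$, and the cuts at $\pm1$ give complex conjugate terms. Hence
\begin{equation}\label{PhiJ}
\Phi_\epsilon=2\sin(2\pi\alpha)J_0-4\sin(\pi\alpha)\re\big[e^{iy}J_1\big],
\end{equation}
with
\begin{equation}\label{J}
J_j=\int\!dv\!\int_0^\infty\!d\sigma\,G_j(\sigma)G_j(\sigma+2\rho)\,e^{-y(\sigma+\rho)}.
\end{equation}

To estimate $J_j$, we set $\sigma'=\sigma+2\rho$ and $u=\sigma+\rho$, so that $\sigma\sigma'=u^2-v^2-\epsilon^2$. Integrating first over $v$ at fixed $u$, and then using Eq.~(10.32.8) of Ref.~\cite{dlmf}, we find
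\begin{align}\label{I}
I_\nu&\equiv\int\!dv\!\int_0^\infty\!d\sigma\,(\sigma\sigma')^\nu e^{-yu}\nonumber\\
&=\frac{\sqrt\pi\,\Gamma(1+\nu)}{\Gamma(\frac32+\nu)}\int_\epsilon^\infty du\,(u^2-\epsilon^2)^{\nu+1/2}e^{-yu}\nonumber\\
&=\Gamma(1+\nu)\Big(\frac{2\epsilon}{y}\Big)^{1+\nu}K_{1+\nu}(\epsilon y).
\end{align}
Let $\langle\cdot\rangle_\nu$ denote the average with this positive weight. As a function of $y$, $I_\nu$ obeys Bessel's equation in the form $I_\nu''+(3+2\nu)I_\nu'/y=\epsilon^2I_\nu$. This means that $\langle u^2\rangle_\nu=\epsilon^2+(3+2\nu)\langle u\rangle_\nu/y$. Together with $\langle u\rangle_\nu^2\le\langle u^2\rangle_\nu$, it implies
\begin{equation}\label{moments}
\langle u\rangle_\nu\le\langle u^2\rangle_\nu^{1/2}\le\epsilon+\frac{3+2\nu}{y}.
\end{equation}

For the background we write $G_0=\sigma^{-2\alpha}(1+\sigma^2)^\alpha$. The inequality of arithmetic and geometric means and $2\alpha<1$ give
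\begin{equation}
1\le(1+\sigma^2)^\alpha(1+\sigma'^2)^\alpha\le1+\alpha(\sigma^2+\sigma'^2)\le1+4\alpha u^2.
\end{equation}
Thus $J_0=I_{-2\alpha}(1+\delta_0)$, with $0\le\delta_0\le4\alpha\langle u^2\rangle_{-2\alpha}$.

For the fringes we write $G_1=(2\sigma)^\alpha e^{\alpha\ell(\sigma)}$, where $\ell=\ln(1+i\sigma/2)-2\ln(1+i\sigma)$. This function satisfies $\ell(0)=0$, $\re\ell\le0$, and
\begin{equation}
|\ell'(\sigma)|^2=\frac{9+\sigma^2}{(4+\sigma^2)(1+\sigma^2)}\le\frac94 .
\end{equation}
It follows that $|e^{\alpha\ell(\sigma)+\alpha\ell(\sigma')}-1|\le3\alpha u$. Thus $J_1=4^\alpha I_\alpha(1+\delta_1)$, with $|\delta_1|\le3\alpha\langle u\rangle_\alpha$.

Inserting these expressions into Eq.~(\ref{PhiJ}) gives Eqs.~(\ref{split})--(\ref{Sf}), and Eq.~(\ref{moments}) gives the bounds in Eq.~(\ref{bounds}).

\section*{Appendix C}
\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
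Here we derive the results of Sec.~\ref{sec:scaling}.

{\it Scaling function.} We let $\epsilon\to0$ in Eq.~(\ref{J}). Dominated convergence applies, because $G_0$ is decreasing and $G_1$ is bounded. In the limit $\rho=|v|$, and changing variables from $v$ to $\sigma'$ gives
\begin{equation}
J_j=\int_{0<\sigma<\sigma'}d\sigma\,d\sigma'\,G_j(\sigma)G_j(\sigma')e^{-k(\sigma+\sigma')}.
\end{equation}
The integrand is symmetric, so $J_0=N^2/2$ and $J_1=M^2/2$. With Eq.~(\ref{PhiJ}) this is Eq.~(\ref{squares}).

For the rate of convergence we use Eq.~(\ref{Phiexact}). The function $\Lambda(u)=1-uK_1(u)$ lies between $0$ and $1$, and is $O(u^2|\ln u|)$ at small $u$. With $u=2\kappa+y$ and Eq.~(\ref{Wbound}), we have at fixed $y$
\begin{equation}
0\le\Phi-\Phi_\epsilon\le c\Lambda(\epsilon y)+c\int_y^\infty\frac{du}{u}(u^2-y^2)^{2\alpha-1}\Lambda(\epsilon u).
\end{equation}
The first term and the range $u<2y$ contribute $O(\epsilon^2|\ln\epsilon|)$. The rest is at most $c\,\epsilon^{2-4\alpha}\int_0^\infty du\,u^{4\alpha-3}\Lambda(u)$, and this integral is finite. This proves Eq.~(\ref{scaling}).

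{\it Closed form.} Let $P(k)=\int_0^1du\,(u^{-2}-1)^\alpha e^{iku}$. Its imaginary part is $B(k)$ by Eq.~(\ref{Wint}), and the Beta integral shows that its real part is $A(k)$. Cauchy's theorem for $f(z)e^{ikz}$ on the half-strip $0<\re z<1$, $\im z>0$ gives
\begin{equation}
e^{ik+i\pi\alpha/2}M=N+ie^{i\pi\alpha}P .
\end{equation}
Hence $e^{iy}M^2=e^{-i\pi\alpha}N^2+2iNP-e^{i\pi\alpha}P^2$, and Eq.~(\ref{squares}) becomes
\begin{equation}
\Phi=\sin(2\pi\alpha)(A^2-B^2)+4\sin(\pi\alpha)B\big[N-\sin(\pi\alpha)A\big].
\end{equation}
It remains to show that the last bracket equals $D$.

The Mellin transform of $G_0-1$ is a Beta integral, which leads to
\begin{equation}
N-\frac1k=\int\frac{dz}{2\pi i}\,k^{z-1}\,\Gamma(1-z)\frac{\Gamma(-\frac z2)\Gamma(\frac z2-\alpha)}{2\Gamma(-\alpha)},
\end{equation}
taken along a vertical line with $2\alpha<\re z<1$. We close the contour to the right. The simple pole at $z=2n+1$, $n\ge0$, contributes
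\begin{equation}
\sin(\pi\alpha)\frac{(-k^2)^n}{(2n)!}\frac{\Gamma(n+\frac12-\alpha)\Gamma(1+\alpha)}{2\Gamma(n+\frac32)},
\end{equation}
and these terms sum to $\sin(\pi\alpha)A$. At $z=2n+\delta$, $n\ge1$, the integrand is
\begin{equation}
-\binom\alpha n\frac{k^{2n-1}}{(2n-1)!}\,\frac{1+\delta(\ln k+d_n)+O(\delta^2)}{\delta^2}.
\end{equation}
These double poles give the series in Eq.~(\ref{D}), which proves Eq.~(\ref{closed}).

For $\alpha=1/8$, the values of $(A,W,D)$ are $(0.9126,\,0.1636,\,0.5568)$ at $k=\pi/2$ and $(0.2707,\,0.1840,\,0.4224)$ at $k=\pi$. They give Eq.~(\ref{values}).

{\it General cutoff.} For Eq.~(\ref{general}), let $e^{\omega}$ be the fraction in Eq.~(\ref{model}), with lengths in units of $s$. As $s\to\infty$ it converges almost everywhere to $|f(x+iv)|^2$. We split the integral with a smooth function that equals $1$ for $r\le2$ and $0$ for $r\ge3$.

The function $\F(r)(1+r/a)^{2\alpha}$ is bounded above and below by positive constants. In the inner region we therefore have $e^\omega\le c\,r^{-4\alpha}$, which is integrable. In the outer region $\omega$ is a second difference of $-\ln\F$. Thus $|\omega|\le cr^{-2}$ and $|\nabla\omega|\le cr^{-3}$ uniformly for large $s$, and both converge pointwise. After one integration by parts in $x$, dominated convergence applies there too. The limit is independent of $\xi$, and so it equals $\Phi(y)$.

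{\it Large $y$.} Watson's lemma gives $N\simeq\Gamma(1-2\alpha)k^{2\alpha-1}$ and $M\simeq2^\alpha\Gamma(1+\alpha)k^{-1-\alpha}$, with relative corrections $O(1/k)$. This yields Eq.~(\ref{vis}). The lemma applies equally to $N'$ and $M'$, so the expansions may be differentiated.

At fixed $t$ we have $S\propto y^{1-2\alpha}\Phi(y)$. The background is then proportional to $y^{2\alpha-1}$ and the fringe amplitude to $y^{-1-4\alpha}$. The condition $dS/dy=0$ becomes
\begin{equation}
\sin y=\frac{1-2\alpha}{V_\infty}\,y^{6\alpha-1}+O(1/y).
\end{equation}
For $0<6\alpha<1$ the right-hand side tends to zero, and its first term dominates. Setting $y=(2n-1)\pi+\Delta y$ and $\Delta q_n/q_{n0}\simeq\Delta y/(2y)$, we arrive at Eq.~(\ref{shift}).

\section*{Appendix D}
\setcounter{equation}{0}
\renewcommand{\theequation}{D\arabic{equation}}
Here we prove that $R$ increases strictly for $0<\alpha\le1/8$. By Eq.~(\ref{squares}),
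\begin{equation}\label{RQC}
R=Q^2\,\frac{1-C(\pi)}{1+C(\pi/2)},\qquad C(k)=\frac{\re[M(k)^2]}{\cos(\pi\alpha)N(k)^2},
\end{equation}
where $Q=2^{1-2\alpha}N(\pi)/N(\pi/2)$. At $\alpha=0$ we have $C=Q=1$. We bound the logarithmic derivatives of the three factors.

{\it The function $C$.} We write $G_1=e^{\alpha(\lambda+i\theta)}$, with
\begin{equation}
e^{2\lambda}=\frac{\sigma^2(4+\sigma^2)}{(1+\sigma^2)^2}\le\frac43,\qquad-\frac\pi2<\theta\le0 .
\end{equation}
Then
\begin{equation}
\re M^2=\int d\sigma\,d\sigma'\,e^{-k(\sigma+\sigma')+\alpha(\lambda+\lambda')}\cos[\alpha(\theta+\theta')],
\end{equation}
where primes denote values at $\sigma'$. The cosine is positive and does not increase with $\alpha$. Therefore $C>0$ and $\partial_\alpha\ln\re M^2\le\ln(4/3)$.

By H\"older's inequality $\ln N$ is convex in $\alpha$, so its derivative is smallest at $\alpha=0$. Jensen's inequality for the convex function $\ln(1+\sigma^{-2})$ then gives
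\begin{equation}
\partial_\alpha\ln N\ge k\int_0^\infty d\sigma\,e^{-k\sigma}\ln(1+\sigma^{-2})\ge\ln(1+k^2).
\end{equation}
Combining these bounds, we have
\begin{equation}\label{dC}
\partial_\alpha\ln C(k)\le\ln\frac43+\pi\tan\frac\pi8-2\ln(1+k^2).
\end{equation}
The right-hand side is negative at $k=\pi/2$, so the denominator in Eq.~(\ref{RQC}) decreases. At $k=\pi$ it is less than $-3.18$. In particular, $C(\pi)<1$ for $\alpha>0$, and $C(\pi)$ is smallest at $\alpha=1/8$.

At $\alpha=1/8$ we use Eq.~(\ref{bounds}) with $a/s\to0$ and $y=2\pi$, which gives $\delta_0\le0.114$ and $|\delta_1|\le0.239$. Thus
\begin{equation}
C(\pi)\ge V_\infty(2\pi)^{-3/4}\,\frac{1-0.239}{1+0.114}>0.21 .
\end{equation}
It follows that, on the whole interval,
\begin{equation}\label{gain}
\partial_\alpha\ln[1-C(\pi)]>3.18\times\frac{0.21}{0.79}>0.84 .
\end{equation}

{\it The factor $Q$.} Substituting $X=k\sigma$ gives $Q=Z_\pi/Z_{\pi/2}$, with
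\begin{equation}
Z_k=\int_0^\infty dX\,e^{\alpha L_k-X},\qquad L_k=\ln(X^{-2}+k^{-2}).
\end{equation}
Thus $\partial_\alpha\ln Z_k=\langle L_k\rangle_k$, where the average is taken with the weight in $Z_k$. Each $L_k$ decreases with $X$, while
\begin{equation}
\Delta=L_{\pi/2}-L_\pi=\ln\Big(1+\frac{3X^2}{\pi^2+X^2}\Big)
\end{equation}
increases.

By Chebyshev's integral inequality, multiplying a weight by a monotonic factor lowers the mean of any function of the opposite monotonicity. Applied to the factor $e^{\alpha\Delta}$, this gives $\langle L_{\pi/2}\rangle_{\pi/2}\le\langle L_\pi\rangle_\pi+\langle\Delta\rangle_\pi$. Applied to the factor $e^{\alpha L_\pi}$, it gives $\langle\Delta\rangle_\pi\le\int_0^\infty dX\,e^{-X}\Delta$. Since $\Delta$ is concave in $X^2$, and $X^2$ has mean $2$ for the weight $e^{-X}$,
\begin{equation}\label{loss}
\partial_\alpha\ln Q^2\ge-2\ln\Big(1+\frac6{\pi^2+2}\Big)>-0.82 .
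\end{equation}
Equations (\ref{gain}) and (\ref{loss}), together with the decrease of $C(\pi/2)$, show that $\partial_\alpha\ln R>0$.

Finally, expanding Eq.~(\ref{RQC}) at $\alpha=0$ gives
\begin{equation}
R=\alpha\pi\int_0^\infty d\sigma\,e^{-\pi\sigma}\ln\frac{(1+\sigma^2)^2}{\sigma^3\sqrt{4+\sigma^2}}+O(\alpha^2).
\end{equation}
With the weight $\pi e^{-\pi\sigma}$, the means of $\ln\sigma$, $\ln(1+\sigma^2)$ and $\ln(4+\sigma^2)$ are $-\gamma-\ln\pi$, $2\Ci(\pi)$ and $\ln4-2\Ci(2\pi)$, respectively. This gives Eq.~(\ref{Rsmall}).

\section*{Appendix E}
\setcounter{equation}{0}
\renewcommand{\theequation}{E\arabic{equation}}
Here we derive Eq.~(\ref{thermal}). We measure lengths in units of $r_0$. At fixed $y$, the limit $t\to\infty$ means $s\to\infty$ and $q=y/s\to0$. We write $\F_e=e^{-r-\xi(r)}$, where $\xi$ is bounded and approaches a constant exponentially fast, together with its derivatives.

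Let $e^\omega$ be the fraction in Eq.~(\ref{model}), and let $H=\F_e(s)^2e^\omega$. We have
\begin{align}
2r+2s-|{\bf r-s}|-|{\bf r+s}|&\ge2\big(r+s-\sqrt{r^2+s^2}\big)\nonumber\\
&\ge\min(r,s),
\end{align}
and therefore $H\le c\,e^{-\min(r,s)}$. At fixed ${\bf r}$, $H\to\F_e(r)^2$ as $s\to\infty$.

We split the integral with a smooth function $\chi(r/s)$ that equals $1$ for $r\le2s$ and $0$ for $r\ge3s$. By dominated convergence, the contribution of $H$ from the disk $r<s$ tends to $\int d^2{\bf r}\,\F_e^2$. The remaining inner contributions are $O(s^2e^{-s})$.

For $r\ge2s$, $\omega$ is a second difference of $r+\xi(r)$ with step ${\bf s}$. Thus $|\nabla^n\omega|\le c\,s^2r^{-1-n}$ for $n=0,1,2$. The outer integrand $O_s=(1-\chi)[H-\F_e(s)^2]$ then satisfies
\begin{equation}
|\nabla^2O_s|\le c\,s^3e^{-s}r^{-3}.
\end{equation}
Its Fourier transform is bounded by $q^{-2}\int d^2{\bf r}\,|\nabla^2O_s|\le c\,s^4e^{-s}/y^2$, which tends to zero. This proves Eq.~(\ref{thermal}).

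\begin{thebibliography}{99}
\bibitem{berezinskii} V. L. Berezinskii, Sov. Phys. JETP {\bf 34}, 610 (1972).
\bibitem{kosterlitz} J. M. Kosterlitz and D. J. Thouless, J. Phys. C {\bf 6}, 1181 (1973).
\bibitem{nelson} D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. {\bf 39}, 1201 (1977).
\bibitem{hadzibabic} Z. Hadzibabic, P. Kr\"uger, M. Cheneau, B. Battelier, and J. Dalibard, Nature {\bf 441}, 1118 (2006).
\bibitem{sunami2022} S. Sunami {\it et al.}, Phys. Rev. Lett. {\bf 128}, 250402 (2022).
\bibitem{altman} E. Altman, E. Demler, and M. D. Lukin, Phys. Rev. A {\bf 70}, 013603 (2004).
\bibitem{dettmer} S. Dettmer {\it et al.}, Phys. Rev. Lett. {\bf 87}, 160406 (2001).
\bibitem{manz} S. Manz {\it et al.}, Phys. Rev. A {\bf 81}, 031610(R) (2010).
\bibitem{imambekov} A. Imambekov, I. E. Mazets, D. S. Petrov, V. Gritsev, S. Manz, S. Hofferberth, T. Schumm, E. Demler, and J. Schmiedmayer, Phys. Rev. A {\bf 80}, 033604 (2009).
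\bibitem{singh} V. P. Singh and L. Mathey, Phys. Rev. A {\bf 89}, 053612 (2014); arXiv:1403.4233.
\bibitem{choi} J.-y. Choi, S. W. Seo, W. J. Kwon, and Y.-i. Shin, Phys. Rev. Lett. {\bf 109}, 125301 (2012).
\bibitem{seo} S. W. Seo, J.-y. Choi, and Y.-i. Shin, Phys. Rev. A {\bf 89}, 043606 (2014).
\bibitem{mazets} I. E. Mazets, Phys. Rev. A {\bf 86}, 055603 (2012); arXiv:1210.1813.
\bibitem{langen} T. Langen, Phys. Rev. Lett. {\bf 111}, 159601 (2013).
\bibitem{sunami2025} S. Sunami, V. P. Singh, E. Rydow, A. Beregi, E. Chang, L. Mathey, and C. J. Foot, {\it Detecting phase coherence of 2D Bose gases via noise correlations}, arXiv:2406.03491 (version of May 2025).
\bibitem{dotsenko} Vl. S. Dotsenko and V. A. Fateev, Nucl. Phys. B {\bf 240}, 312 (1984); {\bf 251}, 691 (1985).
\bibitem{klt} H. Kawai, D. C. Lewellen, and S.-H. H. Tye, Nucl. Phys. B {\bf 269}, 1 (1986).
\bibitem{dlmf} F. W. J. Olver {\it et al.} (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, Cambridge, 2010).
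\end{thebibliography}
\end{document}
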